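\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\diverg}{div}

\begin{document}

\title[Asymptotics of the fractional gradient: a short proof]{Asymptotics of the fractional gradient of vanishing order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bru\`e, Calzi, Comi and Stefani proved that the fractional gradient $\nabla^\beta f$ converges to the Riesz transform $Rf$ as $\beta\to0^+$, strongly in $L^p(\R^n)$ for $p\in(1,+\infty)$ and in the Hardy space $H^1(\R^n)$, as soon as $f$ has a distributional fractional gradient of some positive order in the same space. They also found the limit of $\beta\|\nabla^\beta f\|_{L^1}$ for $W^{\alpha,1}$ functions. We give short proofs of both theorems in full generality. The first is read off from one convolution identity, obtained by integrating by parts in one variable. No multiplier theorem, interpolation inequality or density theorem in fractional spaces is needed. The same identity also yields the fractional interpolation inequalities of these authors with the absolute constant~$2$.
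\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The fractional gradient and its spaces}

For $\alpha\in(0,1)$, the \emph{fractional gradient} of a regular function $f$ on $\R^n$ is
\begin{equation}\label{eq:def}
\nabla^\alpha f(x):=\mu_{n,\alpha}\int_{\R^n}\frac{y\,(f(x+y)-f(x))}{|y|^{n+\alpha+1}}\,dy,
\qquad
\mu_{n,\alpha}:=2^\alpha\pi^{-\frac n2}\,\frac{\Gamma\left(\frac{n+\alpha+1}2\right)}{\Gamma\left(\frac{1-\alpha}2\right)},
\end{equation}
and the \emph{fractional divergence} of a vector field $\Phi$ is $\diverg^\alpha\Phi:=\sum_j\nabla^\alpha_j\Phi_j$. For $\alpha=0$, the principal value of~\eqref{eq:def} is the Riesz transform $\nabla^0f=Rf$. We also set $\nabla^1:=\nabla$.

Let $\alpha\in(0,1]$, $p\in[1,+\infty)$ and $f\in L^p(\R^n)$. Following Comi and Stefani~\cite{CS19}, the \emph{weak fractional gradient} $D^\alpha f$ is defined by
\begin{equation}\label{eq:weak}
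\int_{\R^n}f\,\diverg^\alpha\Phi\,dx=-\int_{\R^n}\Phi\cdot dD^\alpha f
\quad\text{for all }\Phi\in C^\infty_c(\R^n;\R^n).
\end{equation}
If $D^\alpha f$ is a function in $L^p$, then it is also denoted by $\nabla^\alpha f$ and one writes $f\in S^{\alpha,p}(\R^n)$. If $p=1$ and $D^\alpha f$ is a finite measure, one writes $f\in BV^\alpha(\R^n)$. The Hardy space and the fractional Hardy--Sobolev space are
\begin{equation*}
H^1(\R^n):=\{f\in L^1: Rf\in L^1\},
\qquad
HS^{\alpha,1}(\R^n):=\{f\in H^1:\nabla^\alpha f\in H^1\}.
\end{equation*}
Finally, for $\alpha\in(0,1)$, the space $W^{\alpha,1}(\R^n)$ consists of the $f\in L^1(\R^n)$ such that
\begin{equation*}
[f]_{W^{\alpha,1}}:=\int_{\R^n}\int_{\R^n}\frac{|f(x+y)-f(x)|}{|y|^{n+\alpha}}\,dy\,dx<+\infty.
\end{equation*}

\subsection{Asymptotic behavior as the order tends to zero}

The limits of the Gagliardo seminorms at the orders $1$ and $0$ are due to Bourgain--Brezis--Mironescu~\cite{BBM01} and Maz'ya--Shaposhnikova~\cite{MS02}, respectively. For the fractional gradient, the first limit is treated in~\cite{CS23}. The second is the subject of the paper~\cite{BCCS} by Bru\`e, Calzi, Comi and Stefani. Their main results, Theorems~5.4 and~5.6 there, state that
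\begin{align}
\lim_{\beta\to0^+}\|\nabla^\beta f-Rf\|_{H^1}&=0
&&\text{for }f\in HS^{\alpha,1}(\R^n),\label{eq:lim_H}\\
\lim_{\beta\to0^+}\|\nabla^\beta f-Rf\|_{L^p}&=0
&&\text{for }f\in S^{\alpha,p}(\R^n),\ p\in(1,+\infty),\label{eq:lim_p}\\
\lim_{\beta\to0^+}\beta\,\|\nabla^\beta f\|_{L^1}&=n\omega_n\mu_{n,0}\,\bigg|\int_{\R^n}f\,dx\,\bigg|
&&\text{for }f\in W^{\alpha,1}(\R^n),\label{eq:lim_E}
\end{align}
where $\alpha\in(0,1)$ is arbitrary and $\omega_n$ is the volume of the unit ball.

The proof of~\eqref{eq:lim_H} and~\eqref{eq:lim_p} in~\cite{BCCS} has four stages. The distributional spaces are first identified with spaces of Bessel potentials, which for $p>1$ requires a new density theorem. The Mihlin--H\"ormander Theorem, on $L^p$ and on $H^1$, then gives interpolation inequalities that are uniform in~$\beta$. Next, the limit is computed for Schwartz functions with vanishing moments. Finally, these functions are shown to be dense, and the interpolation inequalities extend the limit to the whole space.

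\subsection{A representation formula}

We replace these four stages by the identity
\begin{equation}\label{eq:intro_rep}
c_\beta\nabla^\beta f=Rf+a_\beta*D^\alpha f-b_\beta*Rf,
\qquad 0<\beta<\alpha.
\end{equation}
Here $c_\beta\to1$ as $\beta\to0^+$, and $a_\beta$, $b_\beta$ are explicit averages of dilates of two fixed Schwartz functions. The kernel $a_\beta$ is \emph{small}, since $\|a_\beta\|_{H^1}=O(\beta)$. The kernel $b_\beta$ is \emph{flat}, since it is bounded in $L^1$ and $\|\nabla b_\beta\|_{L^1}=O(\beta)$. So both convolutions in~\eqref{eq:intro_rep} vanish in the limit, and \eqref{eq:lim_H} and \eqref{eq:lim_p} follow together. The limit~\eqref{eq:lim_E} comes from the same flatness property, applied to the tail of the kernel in~\eqref{eq:def}.

Because the kernels are integrable, it is enough to check~\eqref{eq:intro_rep} on test functions. The definition~\eqref{eq:weak} then carries it over to $f$ with no approximation. Beyond basic real analysis, we use only the Fourier symbol of $\nabla^\alpha$ and the classical boundedness of $R$ on $L^p$ and on $H^1$. The latter serves only to ensure that $Rf$ lies in the space where the limit is taken. No result of~\cite{BCCS} is used. In particular, the identification $BV^0=H^1$ established there is neither needed nor reproved.

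\subsection{Related work}

The idea behind~\eqref{eq:intro_rep} comes from the theory of fractional powers of operators. Our scalar identity~\eqref{eq:scalar} is Balakrishnan's formula~\cite{B60}, split at $t=1$, with a compactly supported cut-off in place of the exponential, as in Calder\'on's reproducing formula~\cite{C64}. It is classical that $A^\beta x\to x$ as $\beta\to0^+$ when $A$ is sectorial and $x$ lies both in the domain of a positive power of $A$ and in the closure of its range; see~\cite{K66} and~\cite[Chapter~3]{H06} for this theory.

The closest argument that we know is that of Buseghin, Garofalo and Tralli~\cite[Section~5]{BGT}. They use Balakrishnan's formula to find the $L^p$-limit of small powers of Kolmogorov operators, including the Laplacian, on Besov spaces. One can derive~\eqref{eq:lim_p} from their theorem or from the abstract one. However, one must first place $S^{\alpha,p}$ inside a Besov space or the domain of a fractional power, and the analogous work has to be done in $H^1$ to reach~\eqref{eq:lim_H}. The compactly supported cut-off and the direct use of~\eqref{eq:weak} remove this step and all semigroup estimates. An anisotropic extension of~\eqref{eq:lim_p}, again proved by approximation, is due to Arras and Houdr\'e~\cite{AH25}.

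\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and contains a lemma on flat kernels. Formula~\eqref{eq:intro_rep} is proved in Section~\ref{sec:rep}, and the three limits in Section~\ref{sec:asymp}. The two appendices are not used in these proofs. Appendix~\ref{sec:bessel} shows that the spaces may equally be defined by Bessel potentials. Appendix~\ref{sec:interp} recovers the interpolation inequalities of~\cite{BCCS} with constant~$2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

From now on, $X$ is either $L^p(\R^n)$ with $p\in(1,+\infty)$, or $H^1(\R^n)$ with the norm $\|g\|_1+\|Rg\|_1$, in which case we set $p=1$. The conjugate exponent is $p'$. We use the same symbols for vector-valued functions, and $\|\cdot\|_1$ also denotes the total variation of a measure. We put
\begin{equation*}
\hat g(\xi):=\int_{\R^n}g(x)\,e^{-i\xi\cdot x}\,dx,
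\qquad
g_t(x):=t^{-n}g(x/t)\quad(t>0),
\end{equation*}
so that $\widehat{g_t}(\xi)=\hat g(t\xi)$, and $g\mapsto g_t$ preserves the norms of $L^1$ and $H^1$.

As usual, $g\in H^1$ means that $i\xi|\xi|^{-1}\hat g(\xi)$ is the Fourier transform of an integrable function $Rg$. Since $\hat g$ and $\widehat{Rg}$ are continuous at the origin, both vanish there:
\begin{equation}\label{eq:mean}
\int_{\R^n}g\,dx=0\quad\text{and}\quad\int_{\R^n}Rg\,dx=0
\qquad\text{for all }g\in H^1(\R^n).
\end{equation}
As $R$ commutes with convolutions, Young's inequality gives
\begin{equation}\label{eq:young}
\|k*g\|_X\le\|k\|_1\|g\|_X,
\qquad
\|k*g\|_X\le\|k\|_{H^1}\|g\|_p.
\end{equation}
In the second inequality, $g$ may be a finite measure if $p=1$. We recall that $R$ is bounded on $X$; see~\cite[Chapters~II and~III]{S70} and~\cite[Chapter~III]{S93}.

\subsection{Overview of the weak fractional gradient}

Let $\gamma\in[0,1]$ and $\phi\in C^\infty_c(\R^n)$. From the definition, $|\nabla^\gamma\phi(x)|\le C(1+|x|)^{-n-\gamma}$, so that $\nabla^\gamma\phi\in L^2\cap L^{p'}$. Moreover,
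\begin{equation}\label{eq:symbol}
\widehat{\nabla^\gamma\phi}(\xi)=i\xi\,|\xi|^{\gamma-1}\,\hat\phi(\xi),
\end{equation}
see~\cite{SS15} and, for $\gamma=0$, \cite[Chapter~III]{S70}, where $R$ has the opposite sign.

For $\gamma>0$, taking $\Phi=\phi(x-\cdot)\,e_j$ shows that the definition~\eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:conv}
(D^\gamma f)*\phi=f*\nabla^\gamma\phi
\quad\text{for all }\phi\in C^\infty_c(\R^n).
\end{equation}
For $f\in X$, this also holds with $\gamma=0$ and $D^0f:=Rf$. Indeed, one takes Fourier transforms if $f\in H^1$ or $f\in L^2$, and extends to $L^p$ by continuity.

If $f\in W^{\alpha,1}(\R^n)$ and $0<\beta\le\alpha<1$, then the integrand in~\eqref{eq:def}, with $\beta$ in place of $\alpha$, is integrable in $(x,y)$. By Fubini's Theorem, \eqref{eq:def} then gives the weak gradient $\nabla^\beta f\in L^1$. In particular, $W^{\alpha,1}(\R^n)\subset BV^\alpha(\R^n)$.

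\subsection{Flat kernels}

The next lemma is the standard argument behind the mean ergodic theorem.

\begin{lemma}[Convolution with flat kernels]\label{lem:flat}
Let the functions $k_\beta\in W^{1,1}(\R^n)$ be bounded in $L^1$ and satisfy $\|\nabla k_\beta\|_1\to0$ as $\beta\to0^+$. Then, as $\beta\to0^+$,
\begin{enumerate}[(i)]
\item $\big\|k_\beta*g-\big(\int_{\R^n}g\,dx\big)\,k_\beta\big\|_1\to0$ for all $g\in L^1(\R^n)$;
\item $\|k_\beta*g\|_X\to0$ for all $g\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Proof of (i)}. The norm in question is at most
\begin{equation*}
\int_{\R^n}|g(y)|\,\|k_\beta(\cdot-y)-k_\beta\|_1\,dy
\le\int_{\R^n}|g(y)|\,\min\big\{2\|k_\beta\|_1,\,|y|\,\|\nabla k_\beta\|_1\big\}\,dy,
\end{equation*}
which tends to $0$ by dominated convergence.

\smallskip

\textit{Proof of (ii)}. If $X=H^1$, apply (i) to $g$ and to $Rg$, and use~\eqref{eq:mean}. If $X=L^p$ and $g=\partial_j\phi$ with $\phi\in C^\infty_c(\R^n)$, then $\|k_\beta*g\|_p\le\|\nabla k_\beta\|_1\|\phi\|_p\to0$. Such derivatives span a dense subspace of $L^p$, because a function in $L^{p'}$ with zero gradient vanishes. Since $(k_\beta)$ is bounded in $L^1$, the claim follows for all $g\in L^p$.
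\end{proof}

\section{The representation formula}\label{sec:rep}

We first prove~\eqref{eq:intro_rep} at the level of symbols.

\begin{lemma}[Decomposition of $|\xi|^\beta$]\label{lem:symbol}
Let $\alpha\in(0,1]$. For each $\beta\in(0,\alpha)$ there are $c_\beta\in[2^{-\beta},1]$, $a_\beta\in H^1(\R^n)$ and $b_\beta\in W^{1,1}(\R^n)$ such that
\begin{equation}\label{eq:decomp}
c_\beta|\xi|^\beta=1+|\xi|^\alpha\,\hat a_\beta(\xi)-\hat b_\beta(\xi)
\quad\text{for all }\xi\ne0
\end{equation}
and, with a constant $C$ depending only on $n$ and $\alpha$,
\begin{equation}\label{eq:bounds}
\|a_\beta\|_{H^1}\le\frac{C\beta}{\alpha-\beta},
\qquad
\|b_\beta\|_1\le C,
\qquad
\|\nabla b_\beta\|_1\le C\beta.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth non-increasing function $\chi$ on $[0,+\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. Define $u$ and $v$ by
\begin{equation*}
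\hat u(\xi)=\chi(|\xi|),
\qquad
\hat v(\xi)=-|\xi|^{1-\alpha}\chi'(|\xi|).
\end{equation*}
Since $\hat u\in C^\infty_c(\R^n)$ and $\hat v\in C^\infty_c(\R^n\setminus\{0\})$, the functions $u$, $v$ and $Rv$ are Schwartz functions. Set
\begin{equation*}
c_\beta:=-\int_0^\infty t^{-\beta}\chi'(t)\,dt,
\quad
a_\beta:=\int_0^1(t^{-\beta}-1)\,t^{\alpha-1}\,v_t\,dt,
\quad
b_\beta:=\beta\int_1^\infty t^{-\beta-1}\,u_t\,dt.
\end{equation*}
As $-\chi'$ is a probability density on $[1,2]$, we have $c_\beta\in[2^{-\beta},1]$. Minkowski's inequality and $\|\nabla u_t\|_1=\|\nabla u\|_1/t$ give
\begin{equation*}
\|a_\beta\|_{H^1}\le\frac{\beta}{\alpha(\alpha-\beta)}\,\|v\|_{H^1},
\qquad
\|b_\beta\|_1\le\|u\|_1,
\qquad
\|\nabla b_\beta\|_1\le\beta\,\|\nabla u\|_1,
\end{equation*}
which proves~\eqref{eq:bounds}. For $\xi\neq0$, a change of variable and an integration by parts on $(1,+\infty)$ give
\begin{equation}\label{eq:scalar}
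\begin{split}
c_\beta|\xi|^\beta-1
&=-\int_0^\infty(t^{-\beta}-1)\,|\xi|\,\chi'(t|\xi|)\,dt\\
&=|\xi|^\alpha\int_0^1(t^{-\beta}-1)\,t^{\alpha-1}\,\hat v(t\xi)\,dt
-\beta\int_1^\infty t^{-\beta-1}\,\hat u(t\xi)\,dt.
\end{split}
\end{equation}
There are no boundary terms, since $(t^{-\beta}-1)\chi(t|\xi|)$ vanishes at $t=1$ and for large~$t$. This is~\eqref{eq:decomp}.
\end{proof}

\begin{proposition}[Representation of $\nabla^\beta f$]\label{prop:rep}
Let $0<\beta<\alpha\le1$. Let $f\in X$, and assume that $D^\alpha f$ belongs to $L^p$ if $p>1$ and is a finite measure if $p=1$. Then $f$ has a weak gradient $\nabla^\beta f\in X$, and
\begin{equation}\label{eq:rep}
c_\beta\nabla^\beta f=Rf+a_\beta*D^\alpha f-b_\beta*Rf.
\end{equation}
\end{proposition}

\begin{proof}
Call $F$ the right-hand side of~\eqref{eq:rep}. By~\eqref{eq:young}, $F\in X$. Let $\phi\in C^\infty_c(\R^n)$. Multiplying~\eqref{eq:decomp} by $i\xi|\xi|^{-1}\hat\phi(\xi)$ and using~\eqref{eq:symbol}, we get
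\begin{equation*}
c_\beta\nabla^\beta\phi=R\phi+a_\beta*\nabla^\alpha\phi-b_\beta*R\phi.
\end{equation*}
Therefore, by~\eqref{eq:conv} with $\gamma=0$ and $\gamma=\alpha$,
\begin{equation*}
F*\phi=f*R\phi+a_\beta*(f*\nabla^\alpha\phi)-b_\beta*(f*R\phi)=c_\beta\,f*\nabla^\beta\phi.
\end{equation*}
Fubini's Theorem applies because $a_\beta,b_\beta\in L^1$, $f\in L^p$ and $R\phi,\nabla^\alpha\phi\in L^{p'}$. By~\eqref{eq:conv} with $\gamma=\beta$, this says exactly that $F=c_\beta\nabla^\beta f$.
\end{proof}

\section{Asymptotic behavior of \texorpdfstring{$\nabla^\beta$ as $\beta\to0^+$}{the fractional gradient}}\label{sec:asymp}

\subsection{Strong and energy convergence}

We can now state and prove the results of~\cite{BCCS} recalled in the Introduction.

\begin{theorem}[Strong convergence]\label{thm:strong}
Let $\alpha\in(0,1]$.
\begin{enumerate}[(i)]
\item If $f\in H^1(\R^n)\cap BV^\alpha(\R^n)$, then $\displaystyle\lim_{\beta\to0^+}\|\nabla^\beta f-Rf\|_{H^1}=0$.
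\item If $p\in(1,+\infty)$ and $f\in S^{\alpha,p}(\R^n)$, then $\displaystyle\lim_{\beta\to0^+}\|\nabla^\beta f-Rf\|_{L^p}=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Both $HS^{\alpha,1}$ and $H^1\cap W^{\alpha,1}$ are contained in $H^1\cap BV^\alpha$. Hence (i) includes~\eqref{eq:lim_H}, its reformulation for $H^1\cap W^{\alpha,1}$ in~\cite[Remark~5.5]{BCCS}, and the corresponding convergence in~$L^1$.
\end{remark}

\begin{theorem}[Energy convergence]\label{thm:energy}
Let $\alpha\in(0,1)$. If $f\in W^{\alpha,1}(\R^n)$, then
\begin{equation*}
\lim_{\beta\to0^+}\beta\int_{\R^n}|\nabla^\beta f|\,dx=n\omega_n\mu_{n,0}\,\bigg|\int_{\R^n}f\,dx\,\bigg|.
\end{equation*}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:strong}}

Take $X=H^1$ in case (i) and $X=L^p$ in case (ii). By~\eqref{eq:rep}, \eqref{eq:young} and~\eqref{eq:bounds},
\begin{equation*}
\|c_\beta\nabla^\beta f-Rf\|_X\le\frac{C\beta}{\alpha-\beta}\,\|D^\alpha f\|_p+\|b_\beta*Rf\|_X.
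\end{equation*}
The last term tends to $0$ by Lemma~\ref{lem:flat}(ii), since $Rf\in X$. As $c_\beta\to1$, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:energy}}

As in~\cite{BCCS}, we separate the tail of the kernel in~\eqref{eq:def}. For $\beta\in(0,\alpha)$, let
\begin{equation*}
K_\beta(y):=\frac{y}{\max\{1,|y|\}^{n+\beta+1}}.
\end{equation*}
This function is odd and Lipschitz, with
\begin{equation*}
\|K_\beta\|_1=n\omega_n\Big(\frac1\beta+\frac1{n+1}\Big),
\qquad
|\nabla K_\beta(y)|\le\frac{C_n}{\max\{1,|y|\}^{n+1}}.
\end{equation*}
Thus Lemma~\ref{lem:flat} applies to the components of $\beta K_\beta$. The difference $y|y|^{-n-\beta-1}-K_\beta(y)$ vanishes outside the unit ball, and inside it has modulus at most $|y|^{-n-\alpha}$. Since $K_\beta$ is odd, \eqref{eq:def} gives
\begin{equation*}
\big\|\mu_{n,\beta}^{-1}\nabla^\beta f+K_\beta*f\big\|_1\le[f]_{W^{\alpha,1}}.
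\end{equation*}
Multiplying by $\beta$ and using Lemma~\ref{lem:flat}(i), we obtain
\begin{equation*}
\lim_{\beta\to0^+}\bigg\|\,\beta\mu_{n,\beta}^{-1}\nabla^\beta f+\Big(\int_{\R^n}f\,dx\Big)\,\beta K_\beta\bigg\|_1=0.
\end{equation*}
Since $\|\beta K_\beta\|_1\to n\omega_n$ and $\mu_{n,\beta}\to\mu_{n,0}$, the theorem follows.\qed

\appendix

\section{Identification with the Bessel potential spaces}\label{sec:bessel}

Let $G_\alpha\in L^1(\R^n)$ be the Bessel kernel, with $\hat G_\alpha(\xi)=(1+|\xi|^2)^{-\alpha/2}$. In~\cite{BCCS}, following~\cite{Str90}, the space $HS^{\alpha,1}$ is also defined as $G_\alpha*H^1$. The first implication below shows that Theorem~\ref{thm:strong} covers this definition as well. The second completes a short proof of~\cite[Corollary~2.1]{BCCS}.

We use a lemma of Stein~\cite[Chapter~V, Section~3.2, Lemma~2]{S70}: there are finite measures $\sigma$, $\nu$, $\tau$ on $\R^n$ such that
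\begin{equation*}
\hat\sigma=|\xi|^\alpha\hat G_\alpha,
\qquad
(\hat\nu+|\xi|^\alpha\hat\tau)\,\hat G_\alpha=1.
\end{equation*}
The first implication needs only $\sigma$. This measure is given by the binomial series of $(1-\hat G_2)^{\alpha/2}$, whose coefficients are absolutely summable, while $\|G_2\|_1=1$.

\begin{proposition}[Bessel potentials]
Let $\alpha\in(0,1]$. Then $f\in G_\alpha*X$ if and only if $f\in X$ and $\nabla^\alpha f\in X$.
\end{proposition}

\begin{proof}
Let $\phi,\psi\in C^\infty_c(\R^n)$ be arbitrary.

Suppose that $f=G_\alpha*h$ with $h\in X$. By~\eqref{eq:symbol}, $G_\alpha*\nabla^\alpha\phi=\sigma*R\phi$. Hence $f*\nabla^\alpha\phi=(\sigma*Rh)*\phi$, which by~\eqref{eq:conv} means that $\nabla^\alpha f=\sigma*Rh\in X$.

Conversely, suppose that $f,\nabla^\alpha f\in X$, and set $h:=\nu*f-\tau*\sum_jR_j\nabla_j^\alpha f\in X$. Using~\eqref{eq:conv} twice, and noting that $\nabla^\alpha\psi\in L^1$, we have $(R_j\nabla^\alpha_jf)*\phi*\psi=f*\nabla^\alpha_j\psi*R_j\phi$. Therefore
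\begin{equation*}
G_\alpha*h*\phi*\psi=f*w,
\qquad
w:=G_\alpha*\Big(\nu*\phi*\psi-\tau*\sum_j\nabla^\alpha_j\psi*R_j\phi\Big).
\end{equation*}
By~\eqref{eq:symbol}, $\hat w=\hat G_\alpha(\hat\nu+|\xi|^\alpha\hat\tau)\hat\phi\hat\psi=\hat\phi\hat\psi$. So $w=\phi*\psi$, and $G_\alpha*h=f$.
\end{proof}

\section{Interpolation inequalities with an absolute constant}\label{sec:interp}

Another choice of $\chi$ in Lemma~\ref{lem:symbol} gives the following form of the classical moment inequality for fractional powers (see~\cite{K66,H06}). Together with the boundedness of $R$, it contains~\cite[Theorems~4.2 and~4.5]{BCCS}, where the constants depend on $n$, and also on $p$ or $\alpha$.

\begin{theorem}[Interpolation inequalities]
Let $0\le\gamma<\beta<\alpha\le1$ and $\theta:=\frac{\beta-\gamma}{\alpha-\gamma}$. If $f$ is as in Proposition~\ref{prop:rep}, then
\begin{equation*}
\|\nabla^\beta f\|_p\le2\,\|\nabla^\gamma f\|_p^{1-\theta}\,\|D^\alpha f\|_p^{\theta}.
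\end{equation*}
If $f\in HS^{\alpha,1}(\R^n)$, then the same inequality holds with all three norms taken in $H^1$.
\end{theorem}

\begin{proof}
Let $\delta:=\alpha-\gamma\in(0,1]$. The function $e^{-|\xi|^\delta}$ is the Fourier transform of a probability density $u$, that of the isotropic $\delta$-stable law~\cite[Section~14]{Sato}. The computation~\eqref{eq:scalar} remains valid for $\chi(t)=e^{-t^\delta}$, with $(\delta,\beta-\gamma)$ in place of $(\alpha,\beta)$. Now $v=\delta u$, and we obtain non-negative kernels $a$ and $b$ with
\begin{equation*}
\Gamma(1-\theta)\,|\xi|^{\beta-\gamma}=1+|\xi|^{\alpha-\gamma}\,\hat a(\xi)-\hat b(\xi),
\qquad
\|a\|_1=\frac\theta{1-\theta},
\qquad
\|b\|_1=1.
\end{equation*}
We know that $\nabla^\gamma f\in X$, by Proposition~\ref{prop:rep} if $\gamma>0$ and by the boundedness of $R$ if $\gamma=0$. Multiplying by $i\xi|\xi|^{\gamma-1}\hat\phi(\xi)$ and arguing as in the proof of that proposition, we get
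\begin{equation*}
\Gamma(1-\theta)\,\nabla^\beta f=\nabla^\gamma f+a*D^\alpha f-b*\nabla^\gamma f.
\end{equation*}
Let $\|\cdot\|$ be either of the norms in the statement. We apply this identity to $f(r\,\cdot)$, take norms and multiply by $1-\theta$. This gives
\begin{equation*}
\Gamma(2-\theta)\,\|\nabla^\beta f\|\le2(1-\theta)\,r^{-\theta\delta}\,\|\nabla^\gamma f\|+\theta\,r^{(1-\theta)\delta}\,\|D^\alpha f\|
\quad\text{for all }r>0.
\end{equation*}
The infimum in $r$ of the right-hand side is $(2\|\nabla^\gamma f\|)^{1-\theta}\|D^\alpha f\|^\theta$. Finally, $\Gamma(2-\theta)\ge2^{-\theta}$, because $\Gamma$ is log-convex with $\Gamma(2)=1$ and $\Gamma(3)=2$.
\end{proof}

\end{document}
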